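\documentclass[manuscript,screen,acmsmall,nonacm]{acmart}

\usepackage{stmaryrd}
\usepackage{mathpartir}

\newcommand{\cocon}{\textsc{Cocon}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ty}{\kw{ty}}
\newcommand{\trm}{\kw{trm}\,}
\newcommand{\obj}{\kw{o}}
\newcommand{\arr}{\kw{arr}\,}
\newcommand{\lam}{\kw{lam}\,}
\newcommand{\app}{\kw{app}\,}
\newcommand{\ctx}{\kw{ctx}}
\newcommand{\sctx}{\kw{sctx}}
\newcommand{\type}{\ \kw{type}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Neu}{\mathsf{Ne}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\fn}[2]{\mathsf{fn}\;#1\Rightarrow #2}
\newcommand{\cbox}[1]{\lceil #1\rceil}
\newcommand{\ubox}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
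\newcommand{\ev}{\Downarrow}

\begin{document}

\title{Contextual Types at the Empty Context: An Elementary Soundness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Pientka and Sch\"opp interpret a dependently typed fragment of the contextual
modal type theory \cocon{} in presheaves over its domain-level term model. We give an
elementary proof of their soundness theorem. All computation variables are crisp, so
the interpretation is determined by its component at the empty context. There, boxed
types are sets of $\lambda$-terms and computations are ordinary functions, and
soundness is a single induction on derivations. The proof also constructs the
recursors and shows that the interpretation is independent of typing derivations,
without annotating abstractions or normalising computations. As in the original
\cocon, recursors must range over a context schema. We show that the theorem is false
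without this condition.
\end{abstract}

\maketitle

\section{Introduction}

What does a program mean when it recurses over syntax with binders? In higher-order
abstract syntax (HOAS)~\cite{PE88}, the binders of an object language are represented
by functions of a logical framework such as LF~\cite{HHP93}. Simply typed terms, for
example, are described by the following signature.
\begin{verbatim}
ty  : type.             trm : ty -> type.
o   : ty.               lam : (a, b : ty) (trm a -> trm b) -> trm (arr a b).
arr : ty -> ty -> ty.   app : (a, b : ty) trm (arr a b) -> trm a -> trm b.
\end{verbatim}
A program that descends below $\kw{lam}$ meets open terms. Contextual
types~\cite{NPP08} account for this: $\cbox{\Psi\vdash A}$ classifies the terms of type
$A$ over the variables of $\Psi$. The type theory \cocon~\cite{Cocon19} places a level
of recursive computations above this domain level, and lets computations occur inside
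domain-level terms.

Building on Hofmann's analysis of HOAS~\cite{Hof99} and on the simply typed
semantics of Pientka and Sch\"opp~\cite{PS20}, Hu, Pientka and Sch\"opp~\cite{HPS22}
interpret a dependently typed \cocon{} in a presheaf category. Their main theorem
\cite[Section~6]{HPS22} says that the interpretation preserves typing and equality.
They set up a modal internal language, equip a universe in it with the structure of a
category with families at every stage, and specify semantic recursors by their
equations. Soundness is then a mutual induction carried out in that language.

In this paper we prove the theorem in sets. The observation behind the proof is that
every judgement is interpreted over a \emph{constant} presheaf. Since the base category
has a terminal object, a section over a constant presheaf is just a family of elements
at that object. We therefore never calculate in the modal language, verify no
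naturality condition for the universe, and use none of the lemmas of~\cite{HPS22}.
Besides the substitution properties that make the term model a category, we only cite
the Church--Rosser theorem.

Two points that are left implicit in~\cite{HPS22} receive short direct proofs. One is
that the semantic recursors exist. The other is that the interpretation, whose clauses
consult a typing derivation, does not depend on it. One hypothesis must also be made
explicit. In the original \cocon{} a recursor runs over a context
schema~\cite{Cocon19}, whereas the rules printed in~\cite{HPS22} allow any context.
With the latter reading the theorem is false (Proposition~\ref{prop:counter}). We
impose the schema on the context argument of recursors and nowhere else.

The ingredients have precedents. Gabbay and Nanevski~\cite{GN13} interpret boxes using
syntax and functions as set-theoretic functions, for simply typed contextual modal
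type theory. Giving meaning to raw expressions before considering their typing follows
Streicher~\cite{Str91} and Aczel~\cite{Acz99}. Our induction principle for HOAS is an
adequacy statement in the sense of~\cite{HHP93,Hof99}, proved by the Kripke form of
Tait's method~\cite{Tait67,Coq19}. Independence of derivations is often shown by
normalisation (see the discussion in~\cite{Levy17}), and has been shown by logical
relations by Reynolds~\cite{Rey00} and by Biernacki and Polesiuk~\cite{BP18}. The
relation we use mentions no types. Its clause for functions is that of heterogeneous
equality~\cite{AMS07}.

Section~\ref{sec:model} describes the model and Section~\ref{sec:cocon} the calculus.
Section~\ref{sec:sets} interprets the calculus in sets, and Section~\ref{sec:sound}
deduces the theorem. We do not revisit the simply typed variant or the separate
translation into a Fitch-style system in~\cite{HPS22}.

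\section{Presheaves over the Term Model}\label{sec:model}

\subsection{The Term Model}\label{sec:term}

Let $\Lambda$ be the set of untyped $\lambda$-terms modulo $\beta\eta$, written with de
Bruijn indices $i$ and the constants $\obj,\kw{arr},\kw{lam},\kw{app}$. For a sequence
$\theta\in\Lambda^{\mathbb N}$, we write $m[\theta]$ for simultaneous substitution and
$(\theta,m)$ for the sequence $m,\theta_0,\theta_1,\dots$. Let $p^k$ be the sequence
$k,k+1,\dots$, with $\id=p^0$ and $p=p^1$.

The Church--Rosser theorem says that $\beta\eta$-convertible terms have a common
reduct~\cite[Section~3.3]{Bar84}. If $h$ is an index or a constant, the reducts of
$h\,m_1\cdots m_k$ arise by reducing the arguments. Hence, in $\Lambda$,
\begin{equation}\label{eq:cr}
  h\,m_1\cdots m_k \text{ determines } h,\ k \text{ and } m_1,\dots,m_k,
  \qquad\text{and}\qquad \lambda m \text{ determines } m .
\end{equation}
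For the second part, shift and apply to the index $0$.

\emph{Pure types} are trees $A,B::=\ty\mid\trm m\mid\Pi A B$ with $m\in\Lambda$, where
$\Pi$ binds an index in $B$. \emph{Pure contexts} are lists of pure types. We write
$\Psi.A$ for extension and $\Psi(i)$ for the type declared for $i$, shifted by
$p^{i+1}$. The empty context is well formed, and so is $\Psi.A$ if $A\in\Ty(\Psi)$.
For well-formed $\Psi$, types and terms are generated as follows, where $a,b$ range
over $\Tm(\Psi,\ty)$.
\begin{itemize}
\item[(D1)] $\ty$ and $\trm a$ lie in $\Ty(\Psi)$. So does $\Pi AB$ if
  $A\in\Ty(\Psi)$ and $B\in\Ty(\Psi.A)$.
\item[(D2)] $i\in\Tm(\Psi,\Psi(i))$. If $m\in\Tm(\Psi.A,B)$, then
  $\lambda m\in\Tm(\Psi,\Pi AB)$. If $m\in\Tm(\Psi,\Pi AB)$ and $n\in\Tm(\Psi,A)$, then
  $m\,n\in\Tm(\Psi,B[\id,n])$.
\item[(D3)] $\obj$ and $\arr a\,b$ lie in $\Tm(\Psi,\ty)$.
  If $f\in\Tm(\Psi,\Pi(\trm a)(\trm b[p]))$, then
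  $\lam a\,b\,f\in\Tm(\Psi,\trm(\arr a\,b))$.
  If $m\in\Tm(\Psi,\trm(\arr a\,b))$ and $n\in\Tm(\Psi,\trm a)$, then
  $\app a\,b\,m\,n\in\Tm(\Psi,\trm b)$.
\end{itemize}
Let $\Var(\Psi,A)$ be the set of indices in $\Tm(\Psi,A)$. We write
$\theta:\Psi\to\Phi$ if $\theta_i\in\Tm(\Psi,\Phi(i)[\theta])$ for all indices $i$ of
$\Phi$. Two such sequences are the same \emph{morphism} if they agree at those indices.
By the usual inductions, the type of a term is well formed, and substitution along
$\theta$ preserves types and terms and depends only on the morphism. This gives the
term model $\DD$, a category with families whose terminal object $\top$ is the empty
context.

\subsection{Higher-Order Abstract Syntax}

Recursors need an induction principle for the terms of \emph{atomic} type, that is, of
type $\ty$ or $\trm a$. The \emph{neutral} terms are generated by
$i\in\Neu(\Psi,\Psi(i))$, and by $n\,m\in\Neu(\Psi,B[\id,m])$ for
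$n\in\Neu(\Psi,\Pi AB)$ and $m\in\Tm(\Psi,A)$. For atomic $A$, let
$\Gen(\Psi,A)\subseteq\Tm(\Psi,A)$ be the least family that contains the neutral terms
and satisfies the following, for $a,b\in\Tm(\Psi,\ty)$.
\begin{itemize}
\item $\obj\in\Gen(\Psi,\ty)$. If $a,b\in\Gen(\Psi,\ty)$, then
  $\arr a\,b\in\Gen(\Psi,\ty)$.
\item If $m\in\Gen(\Psi.\trm a,\trm b[p])$, then
  $\lam a\,b\,(\lambda m)\in\Gen(\Psi,\trm(\arr a\,b))$.
\item If $m\in\Gen(\Psi,\trm(\arr a\,b))$ and $n\in\Gen(\Psi,\trm a)$, then
  $\app a\,b\,m\,n\in\Gen(\Psi,\trm b)$.
\end{itemize}

\begin{lemma}\label{lem:gen}
$\Gen(\Psi,A)=\Tm(\Psi,A)$ for all atomic $A\in\Ty(\Psi)$.
\end{lemma}

\begin{proof}
Call $r:\Psi'\to\Psi$ a \emph{renaming} if it sends each index $i$ of $\Psi$ to an index
with $\Psi'(r_i)=\Psi(i)[r]$. Renamings compose and extend under binders, so they
preserve $\Neu$ and $\Gen$. Define $R(\Psi,A)\subseteq\Tm(\Psi,A)$ by recursion on the
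number of $\Pi$s in $A$. At atomic types, $R=\Gen$. A term $f$ lies in $R(\Psi,\Pi AB)$
if $f[r]\,n\in R(\Psi',B[r,n])$ for all renamings $r:\Psi'\to\Psi$ and all
$n\in R(\Psi',A[r])$. Renamings preserve $R$. Also $\Neu\subseteq R$, by induction on
the number of $\Pi$s, because $f[r]\,n$ is neutral if $f$ is.

Call $\theta:\Psi\to\Phi$ \emph{good} if $\theta_i\in R(\Psi,\Phi(i)[\theta])$ for all
indices $i$ of $\Phi$. We show by induction on $m\in\Tm(\Phi,A)$ that
$m[\theta]\in R(\Psi,A[\theta])$ for all good $\theta$. For an index this is the
assumption, and for an application we take $r=\id$. For an abstraction,
$(\lambda m)[\theta][r]\,n=m[\theta[r],n]$ and $(\theta[r],n)$ is good. The cases
$\obj$, $\kw{arr}$ and $\kw{app}$ are clauses of $\Gen$.

For $\lam a\,b\,f$, let $a',b',f'$ be the results of applying $\theta$. By induction
$f'$ lies in $R$. The index $0$ is neutral in $\Psi.\trm a'$, so $m=f'[p]\,0$ lies in
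$\Gen(\Psi.\trm a',\trm b'[p])$. By $\eta$ we have $f'=\lambda m$, and the clause for
$\kw{lam}$ applies.

Finally, $\id$ is good because indices are neutral.
\end{proof}

\subsection{Closed Objects}\label{sec:closed}

We recall the model of~\cite{HPS22}. A context is a presheaf on $\DD$, a type is a
presheaf on its category of elements, and a term is a section. Write $\Omega S$ for the
constant presheaf on a set $S$. A type $X$ over $\Omega S$ is a family of presheaves
$(X_s)_{s\in S}$ on $\DD$, and we put $|X|_s=X_s(\top)$.

The modal type $\flat X$ is the constant type with fibres $|X|_s$. A \emph{crisp}
assumption $y::X$ is an assumption of type $\flat X$, so it extends $\Omega S$ to
$\Omega(\sum_s|X|_s)$. The crisp function type $(y::X)\to^\flat Y$ is the dependent
product over $\flat X$. The judgement $\Delta\mid\cdot\vdash e:X$ says that $e$ is a
term of $X$ over the crisp context $\Delta$.

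\begin{lemma}\label{lem:closed}
Let $X$ be a type over $\Omega S$.
\begin{enumerate}
\item Taking components at $\top$ is a bijection from the terms of $X$ to
  $\prod_{s\in S}|X|_s$.
\item The type $(y::X)\to^\flat Y$ is given at $s\in S$ and $\Theta\in\DD$ by
  $\prod_{x\in|X|_s}Y_{(s,x)}(\Theta)$. In particular, it is constant if $Y$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A section of $X_s$ is at each $\Theta$ the restriction of its component at $\top$
along the unique map $\Theta\to\top$. By uniqueness of these maps, the restrictions of
any element of $X_s(\top)$ form a section.
(2) A constant presheaf is a coproduct of terminal ones. A dependent product over it is
thus a product of presheaves, and these are computed pointwise.
\end{proof}

We take the formula in (2) as the representation of crisp function types.

The domain level is represented by a universe. At stage $\Theta$, the elements of
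$\kw{Ctx}$ are the telescopes $\Psi$ over $\Theta$. The types $\kw{Ty}(\Psi)$ and
$\kw{Tm}(\Psi,A)$ consist of the types and terms of $\DD$ in $\Theta.\Psi$, and
$\kw{Tm}_v(\Psi,A)$ of the variables of $\Psi$ among those terms. The type
$\kw{El}\,\Psi$ consists of the sections of $\Theta.\Psi\to\Theta$. The operations on
the universe are those of $\DD$, performed over $\Theta$. We add the subpresheaf
$\kw{SCtx}\subseteq\kw{Ctx}$ of telescopes whose entries all have the form $\trm a$.
Its elements at $\top$ are called \emph{schema contexts}.

At $\Theta=\top$ the universe is simply $\DD$. Indeed, $|\kw{Ctx}|$ is the set of
well-formed contexts, and for crisp $\Psi,\Phi,A$ we have
\begin{equation}\label{eq:top}
\begin{aligned}
|\kw{Ty}(\Psi)|&=\Ty(\Psi), & |\kw{Tm}(\Psi,A)|&=\Tm(\Psi,A),\\
|\kw{Tm}_v(\Psi,A)|&=\Var(\Psi,A), & |\kw{El}\,\Psi\to\kw{El}\,\Phi|&\cong\DD(\Psi,\Phi).
\end{aligned}
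\end{equation}
The last is the Yoneda lemma, since $\kw{El}\,\Psi$ is represented by $\Psi$ when
$\Psi$ is closed.

\section{Dependently Typed Cocon}\label{sec:cocon}

\subsection{Syntax and Typing}

Figure~\ref{fig:cocon} presents the calculus of~\cite[Section~6.1]{HPS22}. We use de
Bruijn indices at the domain level, so erased contexts disappear and the weakening
past $k$ declarations is written $\wk^k$. Computation variables $y,\psi$ are named.
Abstractions carry no type annotations. The one addition is the schema $\sctx$, which
will classify the context argument of recursors. Contextual types and functions may
still use arbitrary contexts.

\begin{figure}[t]
\small
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}r@{\;}c@{\;}l}
A,B&::=&\ty\mid\trm M\mid\Pi AB &
\Psi,\Phi&::=&\cdot\mid\psi\mid\Psi.A\\
\sigma&::=&\cdot\mid\wk^k\mid\sigma,M &
T&::=&(\Psi\vdash A)\mid(\Psi\vdash_v A)\\
\tau&::=&\cbox T\mid(y:\kappa)\Rightarrow\tau &
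\kappa&::=&\tau\mid\ctx\mid\sctx\\
t&::=&y\mid\cbox M\mid\fn y t\mid t\,s\mid\rec\,\Br\,\vec s &
s&::=&t\mid\Psi\\
M,N&::=&\multicolumn{4}{@{}l}{i\mid\lambda M\mid M\,N\mid\ubox t_\sigma\mid\obj\mid
  \arr M\,N\mid\lam M_1\,M_2\,N\mid\app M_1\,M_2\,N_1\,N_2}
\end{array}
\]
\begin{mathpar}
\inferrule{ }{\Gamma\vdash\cdot:\sctx}\and
\inferrule{\Gamma\vdash\Psi:\sctx\\\Gamma;\Psi\vdash M:\ty}{\Gamma\vdash\Psi.\trm M:\sctx}\and
\inferrule{\Gamma\vdash\Psi:\sctx}{\Gamma\vdash\Psi:\ctx}\and
\inferrule{\Gamma;\Psi\vdash A\type}{\Gamma\vdash\Psi.A:\ctx}\and
\inferrule{\Gamma\vdash t:\cbox{\Phi\vdash_* A}\\\Gamma;\Psi\vdash\sigma:\Phi}
  {\Gamma;\Psi\vdash\ubox t_\sigma:[\sigma]A}\and
\inferrule{\Gamma;\Psi\vdash M:A\\\Gamma;\Psi\vdash A\equiv B\type}{\Gamma;\Psi\vdash M:B}\and
\inferrule{ }{\Gamma;\Psi\vdash\cdot:\cdot}\and
\inferrule{ }{\Gamma;\Psi.A_1\dots A_k\vdash\wk^k:\Psi}\and
\inferrule{\Gamma;\Psi\vdash\sigma:\Phi\\\Gamma;\Phi\vdash A\type\\\Gamma;\Psi\vdash M:[\sigma]A}
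  {\Gamma;\Psi\vdash(\sigma,M):\Phi.A}\and
\inferrule{\kappa\in\{\ctx,\sctx\}}{\Gamma\vdash\kappa\type}\and
\inferrule{\Gamma;\Psi\vdash A\type}{\Gamma\vdash\cbox{\Psi\vdash_* A}\type}\and
\inferrule{\Gamma\vdash\kappa\type\\\Gamma,y:\kappa\vdash\tau\type}
  {\Gamma\vdash(y:\kappa)\Rightarrow\tau\type}\and
\inferrule{\Gamma;\Psi\vdash M:A}{\Gamma\vdash M:(\Psi\vdash A)}\and
\inferrule{\Gamma\vdash\Psi:\ctx}{\Gamma\vdash i:(\Psi\vdash_v\Psi(i))}\and
\inferrule{\Gamma\vdash t:\cbox{\Phi\vdash_v A}\\\Gamma;\Psi\vdash\wk^k:\Phi}
  {\Gamma\vdash\ubox t_{\wk^k}:(\Psi\vdash_v[\wk^k]A)}\and
\inferrule{y:\kappa\in\Gamma}{\Gamma\vdash y:\kappa}\and
\inferrule{\Gamma\vdash M:T}{\Gamma\vdash\cbox M:\cbox T}\and
\inferrule{\Gamma\vdash\kappa\type\\\Gamma,y:\kappa\vdash t:\tau}
  {\Gamma\vdash\fn y t:(y:\kappa)\Rightarrow\tau}\and
\inferrule{\Gamma\vdash t:(y:\kappa)\Rightarrow\tau\\\Gamma\vdash s:\kappa}
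  {\Gamma\vdash t\,s:[s/y]\tau}\and
\inferrule{\Gamma\vdash s:\kappa\\\Gamma\vdash\kappa\equiv\kappa'\type}{\Gamma\vdash s:\kappa'}
\end{mathpar}
\caption{Syntax and typing. The symbol $\vdash_*$ stands for $\vdash$ or $\vdash_v$.
The remaining domain-level rules are (D1)--(D3), read as rules for
$\Gamma;\Psi\vdash A\type$ and $\Gamma;\Psi\vdash M:A$. Each rule concluding
$\Gamma;\Psi\vdash\cdots$ has the further premise $\Gamma\vdash\Psi:\ctx$.}
\label{fig:cocon}
\end{figure}

A context $\Gamma$ is well formed if each of its types is well formed over the
preceding ones. Substitution $[s/y]$ for computation variables is the usual one.
Domain-level substitution is the partial operation given by the following equations. It
treats $\Pi$ like $\lambda$ and acts componentwise in the remaining cases.
\begin{gather*}
[\sigma,M]0=M\qquad[\sigma,M](i+1)=[\sigma]i\qquad[\wk^k]i=i+k\qquad
[\sigma]\lambda M=\lambda\,[[\wk^1]\sigma,0]M\\
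[\sigma]\ubox t_{\sigma'}=\ubox t_{[\sigma]\sigma'}\qquad[\sigma]\cdot=\cdot\qquad
[\sigma]\wk^0=\sigma\\
[\sigma,M]\wk^{k+1}=[\sigma]\wk^k\qquad[\wk^j]\wk^k=\wk^{k+j}
\end{gather*}

\subsection{Recursors}\label{sec:rec}

Write $\ubox m$ for $\ubox m_{\wk^0}$ and $\bar a$ for $\ubox a_{\cdot}$. The recursors
for $\ty$ and $\kw{trm}$ take the arguments
\[
\Xi=(\psi:\sctx,\ y:\cbox{\psi\vdash\ty})
\qquad\text{and}\qquad
\Xi=(\psi:\sctx,\ z:\cbox{\cdot\vdash\ty},\ y:\cbox{\psi\vdash\trm\bar z}).
\]
They have one branch for each row in the upper and lower part of
Figure~\ref{fig:rec}, respectively. A row consists of pattern variables $\Delta$, a
pattern $P$, and the arguments $Q_j$ of at most two recursive calls. For each row, the
list $\Br$ contains a body $t$ that binds $\Delta$ and variables $f_j$ for the results
of these calls. The typing rule is
\[
\inferrule{\Gamma,\Xi\vdash\tau\type\\
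  \Gamma,\Delta,(f_j:[Q_j/\Xi]\tau)_j\vdash t:[P/\Xi]\tau\ \text{ for each row}\\
  \Gamma\vdash\vec s:\Xi}
  {\Gamma\vdash\rec\,\Br\,\vec s:[\vec s/\Xi]\tau}
\]
Here $\vec s:\Xi$ means that each entry has its declared type, with the earlier entries
substituted. An annotation of $\rec$ by $\tau$ would play no role, so we omit it.

\begin{figure}[t]
\small
\[
\begin{array}{lll}
\text{Pattern variables }\Delta & \text{Pattern }P & \text{Calls }Q_j\\\hline
\psi & (\psi,\cbox\obj) & \\
\psi,\ m,n:\cbox{\psi\vdash\ty} & (\psi,\cbox{\arr\ubox m\ubox n}) & (\psi,m),\ (\psi,n)\\\hline
\psi,a,\ x:\cbox{\psi\vdash_v\trm\bar a} & (\psi,a,x) & \\
\psi,a,b,\ m:\cbox{\psi.\trm\bar a\vdash\trm\bar b} &
  (\psi,\cbox{\arr\bar a\,\bar b},\cbox{\lam\bar a\,\bar b\,(\lambda\ubox m)}) &
  (\psi.\trm\bar a,b,m)\\
\psi,a,b,\ m:\cbox{\psi\vdash\trm(\arr\bar a\,\bar b)}, &
  (\psi,b,\cbox{\app\bar a\,\bar b\,\ubox m\ubox n}) &
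  (\psi,\cbox{\arr\bar a\,\bar b},m),\\
\qquad n:\cbox{\psi\vdash\trm\bar a} & & (\psi,a,n)
\end{array}
\]
\caption{Branches of the recursors, where $\psi:\sctx$ and $a,b:\cbox{\cdot\vdash\ty}$.}
\label{fig:rec}
\end{figure}

The figure can also be read in $\DD$, by deleting brackets and bars. Let $\psi$ range
over schema contexts, and let a variable of contextual type range over the
corresponding set $\Tm$ or $\Var$. Then $\Xi$ and $\Delta$ describe sets of tuples
$|\Xi|$ and $|\Delta|$, and $P$ and $Q_j$ describe maps $|\Delta|\to|\Xi|$. The next
lemma says that these maps generate $|\Xi|$ freely.

\begin{lemma}\label{lem:cover}
Each element of $|\Xi|$ equals $P(\delta)$ for exactly one row and one
$\delta\in|\Delta|$. A property holds throughout $|\Xi|$ if it holds of $P(\delta)$
whenever it holds of all $Q_j(\delta)$.
\end{lemma}

\begin{proof}
Let $W$ be a schema context. By induction on $\Neu$, every neutral term in $W$ is an
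index of some type $\trm a$. By Lemma~\ref{lem:gen}, $\Tm(W,\ty)$ therefore consists of
the closed trees built from $\obj$ and $\kw{arr}$, and so equals $\Tm(\top,\ty)$. Since
$W.\trm a$ is again a schema context, the clauses of $\Gen$ over schema contexts are
exactly the five rows. Lemma~\ref{lem:gen} now gives existence and the induction
principle, and \eqref{eq:cr} gives uniqueness.
\end{proof}

\subsection{Equality}

The equality rules are only partly displayed in~\cite{HPS22}, so we spell them out,
following~\cite{Cocon19}. Equality is an equivalence relation for each typing or
formation judgement. It has a congruence rule for each constructor and is closed under
conversion of types and contexts. It contains the following equations whenever the left
side is well typed, where the $\eta$-laws in the right column apply at function or box
types, as appropriate.
\begin{align*}
(\lambda M)\,N&\equiv[\wk^0,N]M & M&\equiv\lambda(([\wk^1]M)\,0)\\
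\ubox{\cbox M}_\sigma&\equiv[\sigma]M & t&\equiv\cbox{\ubox t}\\
(\fn y t)\,s&\equiv[s/y]t & t&\equiv\fn y{t\,y}\quad(y\text{ fresh})
\end{align*}
For well-typed substitutions we have $\sigma\equiv\cdot:\cdot$ and
$\wk^k\equiv(\wk^{k+1},k):\Phi.A$. Finally, assume the first two premises of the
recursor rule. For a row with body $t$ and for $\Gamma\vdash\vec s:\Delta$, we have
\begin{equation}\label{eq:rec}
\rec\,\Br\,([\vec s/\Delta]P)\;\equiv\;
[\vec s/\Delta,\ (\rec\,\Br\,([\vec s/\Delta]Q_j)/f_j)_j]\,t
\;:\;[[\vec s/\Delta]P/\Xi]\tau .
\end{equation}

\section{Interpreting Cocon in Sets}\label{sec:sets}

\subsection{Evaluation}

An \emph{atom} is an element of $\Lambda$ or a pure context. A \emph{value} is an atom
or a function from a set of values to values. We tag atoms to distinguish them from
functions. An \emph{environment} $\rho$ assigns values to computation variables.
Figure~\ref{fig:eval} defines a relation $E\ev_\rho e$ on raw expressions by induction.
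Values and derivations are well-founded sets, although they may branch infinitely.

\begin{figure}[t]
\small
\begin{tabular}{@{}l@{\quad}l@{}}
\multicolumn{2}{@{}p{0.95\linewidth}@{}}{Domain-level types, terms, contexts and
substitutions evaluate to pure types, elements of $\Lambda$, pure contexts and
sequences. Their constructors are evaluated componentwise, except as follows.}\\[2pt]
$\cdot\ev(\obj,\obj,\dots)$, \ $\wk^k\ev p^k$ & for substitutions\\
$\ubox t_\sigma\ev m[\theta]$ & if $t\ev m\in\Lambda$ and $\sigma\ev\theta$\\[5pt]
$y\ev\rho(y)$ & including context variables\\
$\cbox M\ev m$ & if $M\ev m$\\
$\fn y t\ev f$ & if $f$ is a function and $t\ev_{\rho,y\mapsto x}f(x)$ for all
  $x\in\operatorname{dom}f$\\
$t\,s\ev f(x)$ & if $t\ev f$, $s\ev x$ and $x\in\operatorname{dom}f$\\
$\rec\,\Br\,\vec s\ev v$ & if $\vec s\ev\xi\in|\Xi|$ and $\xi\leadsto^{\Br}_\rho v$\\
$P(\delta)\leadsto^{\Br}_\rho v$ & if $Q_j(\delta)\leadsto^{\Br}_\rho u_j$ for all $j$,
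  and $t\ev_{\rho,\delta,\vec u}v$ for the body $t$ of the row\\[5pt]
$\ctx\ev|\kw{Ctx}|$, \ $\sctx\ev|\kw{SCtx}|$ & \\
$\cbox{\Psi\vdash A}\ev\Tm(\Psi',A')$ & if $\Psi\ev\Psi'$ and $A\ev A'\in\Ty(\Psi')$\\
$\cbox{\Psi\vdash_v A}\ev\Var(\Psi',A')$ & under the same conditions\\
$(y:\kappa)\Rightarrow\tau\ev\prod_{x\in X}Y_x$ & if $\kappa\ev X$ and
  $\tau\ev_{\rho,y\mapsto x}Y_x$ for all $x\in X$
\end{tabular}
\caption{Evaluation. An omitted subscript is $\rho$.}
\label{fig:eval}
\end{figure}

\begin{lemma}\label{lem:subst}
Evaluation depends only on the values of the free variables. Moreover, the following
hold whenever the substituted expression is defined.
\begin{enumerate}
\item If $\vec s\ev_\rho\vec x$ and $E\ev_{\rho,\vec y\mapsto\vec x}e$, then
  $[\vec s/\vec y]E\ev_\rho e$.
\item If $\sigma\ev_\rho\theta$ and $E\ev_\rho e$ for a domain-level type, term or
  substitution $E$, then $[\sigma]E\ev_\rho e[\theta]$.
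\end{enumerate}
\end{lemma}

\begin{proof}
The first claim and (1) follow by induction on evaluation. For (1), replace each use of
the variable rule for $y_j$ by the derivation for $s_j$, which by the first claim
remains valid under binders. For (2), follow the definition of $[\sigma]E$. Each of its
equations evaluates to a law of substitution in $\Lambda$. For unboxing the law is
$m[\theta'][\theta]=m[\theta'[\theta]]$, and for the empty substitution it is
$\obj[\theta]=\obj$.
\end{proof}

\subsection{Coherence}

An abstraction has many values, because its rule does not prescribe a domain. We show
that they agree wherever they can be compared. By recursion on values, let $u\asymp v$
hold if $u$ and $v$ are the same atom, or if both are functions and
\[
u(x)\asymp v(x')\quad\text{for all }x\in\operatorname{dom}u,\
x'\in\operatorname{dom}v\text{ with }x\asymp x'.
\]
On pure types and sequences $\asymp$ means equality, and on environments it is defined
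pointwise. Call a set of values \emph{sharp} if $\asymp$ restricted to it is equality.

\begin{lemma}\label{lem:coh}
Let $\rho\asymp\rho'$.
\begin{enumerate}
\item If $E$ is not a computation type, $E\ev_\rho e$ and $E\ev_{\rho'}e'$, then
  $e\asymp e'$.
\item If $\kappa\ev_\rho X$ and $\kappa\ev_{\rho'}X'$, then $X=X'$, and this set is
  sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the first derivation. At the same time we show that
$\xi\leadsto^{\Br}_\rho v$ and $\xi\leadsto^{\Br}_{\rho'}v'$ imply $v\asymp v'$. Both
derivations end in the same rule. For $\leadsto$ they use the same row and the same
$\delta$, by Lemma~\ref{lem:cover}.

Variables are related by assumption. Domain-level rules and boxing compute their result
from subresults that are equal by induction. For abstractions with values $f$ and $f'$,
related arguments $x\asymp x'$ give related environments, so $f(x)\asymp f'(x')$. For
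applications, $f\asymp f'$ and $x\asymp x'$ give $f(x)\asymp f'(x')$ by definition. The
arguments of a recursor evaluate to atoms, hence to the same $\xi$. In the rule for
$\leadsto$, the recursive results are related, so the body is evaluated in related
environments.

(2) We use induction on $\kappa$. Sets of atoms are sharp, and for boxed types the two
sets agree by (1). For a function type, the two domains are the same sharp set $X$.
Each $x\in X$ satisfies $x\asymp x$, so the two fibres at $x$ are the same sharp set
$Y_x$. For $f,g\in\prod_xY_x$, sharpness of $X$ shows that $f\asymp g$ holds exactly
when $f(x)\asymp g(x)$ for all $x$. By sharpness of the $Y_x$, this means $f=g$.
\end{proof}

Write $\rho\models\Gamma$ if $\rho$ assigns to each $y:\kappa$ in $\Gamma$ an element
of a value of $\kappa$, computed from the preceding entries. Applying
Lemma~\ref{lem:coh}(2) along $\Gamma$ gives $\rho\asymp\rho$. Under such an environment,
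types and domain-level expressions have at most one value, and a computation has at
most one value in the value of a given type. We denote these values by $|E|_\rho$, or
by $|E|$ if $\rho$ is understood.

\subsection{Validity of the Rules}

\begin{proposition}\label{prop:valid}
Let $\rho\models\Gamma$. Then all values mentioned below exist, and the contexts among
them are well formed.
\begin{enumerate}
\item If $\Gamma\vdash\kappa\type$, then $\kappa$ has a value $|\kappa|$.
\item If $\Gamma\vdash s:\kappa$, then $|s|\in|\kappa|$. If $\Gamma\vdash M:T$, then
  $|M|\in|\cbox T|$.
\item If $\Gamma;\Psi\vdash A\type$, then $|A|\in\Ty(|\Psi|)$.
\item If $\Gamma;\Psi\vdash M:A$, then $|M|\in\Tm(|\Psi|,|A|)$.
\item If $\Gamma;\Psi\vdash\sigma:\Phi$, then $|\sigma|:|\Psi|\to|\Phi|$.
\item Both sides of a derivable equation satisfy the corresponding statement above.
  They have the same value or, for substitutions, give the same morphism.
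\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the derivation, for all $\rho$. Uniqueness of values lets us
identify the values that different premises provide for the same expression.

\emph{Domain level.} Evaluation turns the rules for contexts, the rules (D1)--(D3) and
the rules for substitutions into the defining clauses of $\DD$ and of schema contexts.
The substituted types in these rules are evaluated by Lemma~\ref{lem:subst}(2). For
unboxing, the premises give $|t|\in\Tm(|\Phi|,|A|)$ and $\theta=|\sigma|:|\Psi|\to|\Phi|$.
Hence $|t|[\theta]\in\Tm(|\Psi|,|A|[\theta])$, and $[\sigma]A\ev|A|[\theta]$.

\emph{Variables and boxes.} The variable rule holds since $\rho\models\Gamma$. Schemas
and boxed types have values by Figure~\ref{fig:eval}, and boxing leaves a value
unchanged. The two rules for $\vdash_v$ produce an index and a shifted index, which lie
in $\Var$.

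\emph{Functions.} For formation and abstraction, apply the induction hypothesis at
$(\rho,y\mapsto x)$ for each $x\in|\kappa|$. This gives sets $Y_x$ and, for
abstraction, elements $f(x)\in Y_x$ to which the body evaluates. Thus the type evaluates
to $\prod_xY_x$ and the abstraction to $f$. For application, we have
$|t|\in\prod_xY_x$ with $\tau\ev_{\rho,y\mapsto x}Y_x$, and $x=|s|\in|\kappa|$. Then
$t\,s\ev|t|(x)\in Y_x$, and $[s/y]\tau\ev Y_x$ by Lemma~\ref{lem:subst}(1).

\emph{Recursors.} We have $\ubox m\ev\rho(m)$, and $\bar a\ev\rho(a)$ when $\rho(a)$ is
closed. Evaluation of Figure~\ref{fig:rec} therefore amounts to deleting brackets and
bars. In particular, the environments for $\Xi$ and $\Delta$ are the elements of $|\Xi|$
and $|\Delta|$, and $P$ and $Q_j$ evaluate under $\delta$ to $P(\delta)$ and
$Q_j(\delta)$. The first premise gives $Y(\xi)=|\tau|_{\rho,\xi}$ for all $\xi\in|\Xi|$.

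We show by Lemma~\ref{lem:cover} that $\xi\leadsto^{\Br}_\rho F(\xi)$ for some
$F(\xi)\in Y(\xi)$. Such an element is unique by Lemma~\ref{lem:coh} and its proof. Let
$\xi=P(\delta)$ and $u_j=F(Q_j(\delta))$. By Lemma~\ref{lem:subst}(1), the types
$[Q_j/\Xi]\tau$ and $[P/\Xi]\tau$ evaluate to $Y(Q_j(\delta))$ and $Y(\xi)$. So
$(\rho,\delta,\vec u)$ satisfies the context of the branch, and the premise for its body
$t$ provides the required element:
\begin{equation}\label{eq:F}
F(P(\delta))=|t|_{\rho,\ \delta,\ (F(Q_j(\delta)))_j}\in Y(P(\delta)).
\end{equation}
By the last premise and Lemma~\ref{lem:subst}(1), $\vec s$ evaluates to some
$\xi\in|\Xi|$. Then $\rec\,\Br\,\vec s\ev F(\xi)$ and $[\vec s/\Xi]\tau\ev Y(\xi)$.

\emph{Conversion, equivalence and congruence.} Conversion and the equivalence rules
follow from uniqueness of values. In each case above, the value of the conclusion was
constructed from the values of the premises alone. The same construction therefore
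gives both sides of a congruence rule the same value. For substitutions we use that
$m[\theta]$, for $m\in\Tm(|\Phi|,|A|)$, depends only on the morphism $\theta$.

\emph{Equations.} The domain-level $\beta$- and $\eta$-laws hold in $\Lambda$, by
Lemma~\ref{lem:subst}(2). The $\beta$-law for boxes is that lemma itself, and the
$\eta$-law is $m[\id]=m$. If $(\fn y t)\,s\ev v$, then $s\ev x$ and
$t\ev_{\rho,y\mapsto x}v$ for some $x$, so $[s/y]t\ev v$ by Lemma~\ref{lem:subst}(1). If
$t$ evaluates to a function $f$, then so does $\fn y{t\,y}$. The laws for substitutions
hold because $\top$ is terminal and $p^k=(p^{k+1},k)$.

In \eqref{eq:rec}, $\vec s$ evaluates to some $\delta\in|\Delta|$. The left side
evaluates to $F(P(\delta))$, and the recursive calls evaluate to $F(Q_j(\delta))$. By
\eqref{eq:F} and Lemma~\ref{lem:subst}(1), the right side evaluates to $F(P(\delta))$ as
well.
\end{proof}

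\section{From Sets to Presheaves}\label{sec:sound}

\subsection{Soundness}

The interpretation of~\cite{HPS22} is specified by the clauses in
Figure~\ref{fig:interp}, one for each rule. Conversion leaves it unchanged. The semantic
recursor takes crisp arguments. It is specified by the equations stating that its value
at a pattern is the branch for that pattern applied to the recursive results.

\begin{figure}[t]
\small
\[
\begin{array}{l@{\qquad}l}
\sem{\cdot}=\top,\quad\sem{\Psi.A}=\sem\Psi.\sem A &
\sem{\cdot}={!},\quad\sem{\wk^k}=p^k,\quad\sem{\sigma,M}=\langle\sem\sigma,\sem M\rangle\\
\sem{\Pi AB}=\Pi(\sem A,\sem B) &
\sem i=v\{p^i\},\quad\sem{\lambda M}=\mathsf{Lam}(\sem M)\\
\sem{M\,N}=\mathsf{App}(\sem M,\sem N) &
\sem{\lam a\,b\,f}=\mathsf{lam}(\sem a,\sem b,\mathsf{App}(\sem f\{p\},v))\\
\sem{\cbox M}=\kw{box}\,\sem M &
\sem{\ubox t_\sigma}=\kw{let\ box}\ u=\sem t\ \kw{in}\ u\{\sem\sigma\}\\
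\sem{\Psi\vdash A}=\kw{Tm}(\sem\Psi,\sem A) &
\sem{\Psi\vdash_vA}=\kw{Tm}_v(\sem\Psi,\sem A)\\
\sem{\cbox T}=\flat\sem T &
\sem{(y:\kappa)\Rightarrow\tau}=(y::\sem\kappa)\to^\flat\sem\tau\\
\sem\ctx=\kw{Ctx},\quad\sem\sctx=\kw{SCtx} &
\sem{\Gamma,y:\kappa}=\sem\Gamma,\ y::\sem\kappa\\
\sem y=y,\quad\sem{t\,s}=\sem t\,\sem s &
\sem{\fn y t}=\lambda^\flat y::\sem\kappa.\,\sem t\\
\multicolumn{2}{l}{\sem{\rec\,\Br\,\vec s}=
 \mathit{rec}\,\big(\lambda^\flat\Delta\,\vec f.\,\sem t\big)_{t\in\Br}\ \sem{\vec s}}
\end{array}
\]
\caption{The presheaf interpretation. The remaining constants are sent to their
counterparts in the universe. Braces denote substitution, $v$ is the last variable, and
$\mathsf{lam}(a,b,m)$ stands for $\lam a\,b\,(\lambda m)$.}
\label{fig:interp}
\end{figure}

\begin{theorem}[Soundness]\label{thm:main}
The semantic recursors exist, and Figure~\ref{fig:interp} defines an interpretation of
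derivable judgements that does not depend on their derivations. For well-formed
$\Gamma$, it has the following properties.
\begin{enumerate}
\item If $\Gamma\vdash\Psi:\ctx$, then $\sem\Gamma\mid\cdot\vdash\sem\Psi:\kw{Ctx}$.
\item If $\Gamma;\Psi\vdash A\type$, then
  $\sem\Gamma\mid\cdot\vdash\sem A:\kw{Ty}(\sem\Psi)$.
\item If $\Gamma;\Psi\vdash M:A$, then
  $\sem\Gamma\mid\cdot\vdash\sem M:\kw{Tm}(\sem\Psi,\sem A)$.
\item If $\Gamma;\Psi\vdash\sigma:\Phi$, then
  $\sem\Gamma\mid\cdot\vdash\sem\sigma:\kw{El}\,\sem\Psi\to\kw{El}\,\sem\Phi$.
\item If $\Gamma\vdash M:T$, then $\sem\Gamma\mid\cdot\vdash\sem M:\sem T$.
\item If $\Gamma\vdash\kappa\type$, then $\sem\Gamma\mid\cdot\vdash\sem\kappa\type$.
\item If $\Gamma\vdash s:\kappa$, then $\sem\Gamma\mid\cdot\vdash\sem s:\sem\kappa$.
\item If $\Gamma;\Psi\vdash A\equiv A'\type$, then $\sem A=\sem{A'}$.
\item If $\Gamma;\Psi\vdash M\equiv N:A$, then $\sem M=\sem N$.
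\item If $\Gamma;\Psi\vdash\sigma\equiv\sigma':\Phi$, then $\sem\sigma=\sem{\sigma'}$.
\item If $\Gamma\vdash\kappa\equiv\kappa'\type$, then $\sem\kappa=\sem{\kappa'}$.
\item If $\Gamma\vdash s\equiv s':\kappa$, then $\sem s=\sem{s'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We define the interpretation directly and then check the clauses. Let
$S=\{\rho\mid\rho\models\Gamma\}$ and $\sem\Gamma=\Omega S$. Interpret the two schemas
by $\kw{Ctx}$ and $\kw{SCtx}$, and a type $\tau$ by the constant type with fibres
$|\tau|_\rho$. In all cases $|\sem\kappa|_\rho=|\kappa|_\rho$.

For any other typing or formation judgement, Proposition~\ref{prop:valid} provides a
family of values indexed by $S$. By \eqref{eq:top}, these lie in the fibres at $\top$
of the type required by the theorem. We interpret the judgement by the term that
Lemma~\ref{lem:closed}(1) associates with this family. No derivation enters this
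definition. Items (1)--(7) hold by construction, and (8)--(12) follow from
Proposition~\ref{prop:valid}(6). For (11), note that a schema is only ever equated with
itself.

The clause for $\Gamma,y:\kappa$ is the description of crisp extension in
Section~\ref{sec:closed}. The clauses for computation types follow from the definition
of $\flat$, from \eqref{eq:top}, and from Lemma~\ref{lem:closed}(2). This also covers
the contexts of recursor branches, whose types were given values in the proof of
Proposition~\ref{prop:valid}.

By Lemma~\ref{lem:closed}(1), a semantic recursor into any type $X$ amounts to a family
of elements $F(\xi)\in|X|_\xi$ for $\xi\in|\Xi|$, in each environment. Its equations
amount to prescribing $F(P(\delta))$ in terms of $\delta$ and the $F(Q_j(\delta))$. By
Lemma~\ref{lem:cover} they have exactly one solution. For the interpreted branches,
these equations are \eqref{eq:F}. This proves the clause for recursors.

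Each remaining clause equates two terms over $\Omega S$, so it suffices to compare them
at $\top$. There the operations of the universe are those of $\DD$. The counit of
$\flat$ is the identity at $\top$, so $\kw{box}$ and $\kw{let\ box}$ do not change an
element, and a crisp variable is looked up in $\rho$. Crisp abstraction and application
are those of sets, by Lemma~\ref{lem:closed}(2). Each clause thus becomes the
corresponding rule of Figure~\ref{fig:eval}. For $\kw{lam}$ we also use
$\lambda(f[p]\,0)=f$.

The clauses determine the interpretation of a conclusion from those of its premises.
Along any derivation they therefore compute the interpretation just defined.
\end{proof}

\subsection{Recursion over Arbitrary Contexts}

It remains to justify the use of $\sctx$. The recursor for $\ty$ has no branch for
variables, although a context may declare a variable of type $\ty$.

\begin{proposition}\label{prop:counter}
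If $\sctx$ is replaced by $\ctx$ in Section~\ref{sec:rec}, then item (7) of
Theorem~\ref{thm:main} fails, however the recursors are interpreted.
\end{proposition}

\begin{proof}
Use the recursor for $\ty$ with
$\tau=\cbox{\psi.\trm\obj\vdash\trm\ubox y_{\wk^1}}$ and the two bodies
\[
\cbox 0\qquad\text{and}\qquad
\cbox{\lam\ubox m_{\wk^1}\ubox n_{\wk^1}(\lambda\ubox{f_2}_{\wk^1})} .
\]
Both are well typed, by conversion. We now write variables with names. Applying the
recursor to the context $\alpha:\ty$ and to $\cbox\alpha$ gives a closed computation of
type $\cbox{\Psi_0\vdash\trm\alpha}$, where $\Psi_0=(\alpha:\ty,\ x:\trm\obj)$. Item (7)
would then provide an element of $\Tm(\Psi_0,\trm\alpha)$.

This set is empty. Let $\Psi$ extend $\alpha:\ty$ by declarations of the form $\trm a$.
Its neutral terms are variables. By Lemma~\ref{lem:gen} and \eqref{eq:cr}, each of its
terms of type $\ty$ is a unique tree over $\alpha$, $\obj$ and $\kw{arr}$. Read $\alpha$
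as false, $\obj$ as true and $\kw{arr}$ as implication. We claim that if all the declared
$a$ are true and $m\in\Gen(\Psi,\trm c)$, then $c$ is true.

This follows by induction on $\Gen$. Variables are covered by the assumption, and
$\kw{app}$ is modus ponens. For $\lam a\,b\,(\lambda m)$, either $a$ is false or the
induction hypothesis shows that $b$ is true. Since $\alpha$ is false,
Lemma~\ref{lem:gen} shows that $\Tm(\Psi_0,\trm\alpha)$ is empty.
\end{proof}

\section{Conclusion}

We have proved the soundness of the presheaf semantics of dependently typed \cocon{} by
working at the empty context. Presheaves enter the proof only through
Lemma~\ref{lem:closed} and the Yoneda lemma. The argument depends on all computation
variables being crisp, so it says nothing about extensions that let computations depend
on local variables of the internal language. We have also not treated the universe
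hierarchy of full \cocon{}. There, types would themselves be values, and
Lemma~\ref{lem:coh} would have to be extended to them.

\end{document}
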